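# A short proof of rigidity for intersection graphs of large-type Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Osajda and Vaskou computed the automorphism group of the intersection graph of a large-type Artin group whose defining graph has a twistless hierarchy terminating in twistless stars. We give a short proof, based on the angle sum of a CAT(0) quadrilateral. The proof does not use the hierarchy, so it gives the result for all twistless graphs, as they conjectured.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with vertex set $S$ and edge labels $m_{ab}\ge3$. Let $A$ be its Artin group and $C$ its Cayley complex. We call $\Gamma$ *twistless* if it has at least three vertices, is connected, and stays connected after deleting any vertex or both ends of any edge. It is *star rigid* if no nontrivial label-preserving automorphism fixes the star of a vertex pointwise. Write $\Delta_{333}$ for the triangle with all labels $3$.

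For twistless $\Gamma$, the vertices of the *intersection graph* $I$ are the conjugates of the following cyclic subgroups:

- **type T:** $\langle a\rangle$, for $a\in S$;
- **type D:** the centre of $A_{ab}=\langle a,b\rangle$, for an edge $ab$;
- **type E:** $\langle(abc)^2\rangle$, where $a,b,c$ span a copy of $\Delta_{333}$.

Two vertices are adjacent if they commute. We give $\operatorname{Aut}(I)$ and $\operatorname{Aut}(C)$ the topology of pointwise convergence on vertices.

**Theorem.** *Let $\Gamma$ be twistless.*

1. *$\operatorname{Aut}(I)$ is locally compact. If $\Gamma\ne\Delta_{333}$, it is isomorphic to $\operatorname{Aut}(C)$ as a topological group.*
2. *$\operatorname{Aut}(I)$ is discrete if and only if $\Gamma$ is star rigid. In that case conjugation embeds $A$ in $\operatorname{Aut}(I)$ with finite index.*

**Previous results.** The triangle-free case goes back to Crisp [Cr]; see also [HH]. Huang, Osajda and Vaskou conjectured the general case [HOV, Conjecture 1.3]. Their main result [HOV, Theorem 1.5] proves it when $\Gamma$ has a *twistless hierarchy terminating in twistless stars*. Using [BMV], they also proved it when all labels are at least $6$.

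Having such a hierarchy means that $\Gamma$ is built from twistless stars by repeatedly taking unions $\Gamma_1\cup\Gamma_2$ of full subgraphs whose intersection is not empty, a vertex or an edge. Such a graph is twistless by induction: after deleting a vertex or both ends of an edge, the remainders of $\Gamma_1$ and $\Gamma_2$ are connected and still meet. So the Theorem contains [HOV, Theorem 1.5].

Two exclusions are implicit in [HOV], and both are necessary. With fewer than three generators, the intersection graph has at most one vertex. For $\Delta_{333}$, the groups $\operatorname{Aut}(I)$ and $\operatorname{Aut}(C)$ are not isomorphic (see §6).

**What is new.** The main new step is inequality (1) in §3: projecting a cycle to a chamber does not increase its length. It shows that irreducible cycles of every length lie in chambers. A parity argument then shows that automorphisms preserve chambers. These two steps replace the analysis in [HOV] of hexagon configurations, wheels, stars and hierarchies.

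The proof also avoids several results on which [HOV] relies: Vaskou's theorem on triangles of standard trees [V2], Crisp's Propositions 40 and 41 [Cr], the classification of pentagons in the curve graph, and the quasi-isometry invariance of $I$ [HO].

**Credit.** The use of minimal circuits is Crisp's idea [Cr]. Cycles of standard trees are studied by Gauss–Bonnet arguments in [V2, BMV, Sa]. The length-three case of Proposition 4 is due to Vaskou [V2], and our proof of it is a counting version of his argument with arrows. Detecting type E by pentagons and Farey graphs is an idea from [HOV]. The discreteness argument follows [Cr, HOV].

## 2. Preliminaries

From now on $\Gamma$ is twistless, so every vertex has valence at least two. A *parabolic subgroup* is a conjugate of $A_K=\langle K\rangle$, where $K\subseteq S$. A *reflection* is a conjugate of an element of $S$. The *height* is the homomorphism $A\to\mathbb Z$ sending $S$ to $1$. We identify vertices of type T with reflections. A *circuit* in a graph is an embedded closed path.

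### Quoted results

**(Q1)** $A_K$ is the Artin group of the full subgraph on $K$, and $A_K\cap A_L=A_{K\cap L}$ [vdL]. The intersection of two parabolic subgroups is a parabolic subgroup of each of them [CMV, BP].

**(Q2)** A nonempty word $a^{k_1}b^{k_2}\cdots a^{k_{2n-1}}b^{k_{2n}}$ with nonzero exponents is nontrivial in $A_{ab}$ if $n<m_{ab}$ [AS, Lemma 6].

**(Q3)** A nontrivial element has a centraliser that is not virtually abelian exactly when it lies in a vertex $x$ of $I$. According to the type of $x$, this centraliser is the corresponding conjugate of $\langle a\rangle\times F$ with $F$ free, of $A_{ab}$, or of $\langle b,abc\rangle$. Its centre is $x$. See [V1] and [MV, Remark 3.6].

Thus $I$ depends only on the abstract group $A$, distinct vertices intersect trivially, and two vertices commute as soon as they have commuting nontrivial elements.

**(Q4)** The Artin group of $\Delta_{333}$ is a torsion-free subgroup of finite index in the mapping class group of the five-punctured sphere [CC].

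**(Q5)** The angles of a quadrilateral in a CAT(0) space sum to at most $2\pi$. If equality holds, its convex hull is a convex Euclidean quadrilateral [BH, II.2.11].

### The Deligne complex

The Deligne complex $X$ has as vertices the cosets $g$, $g\langle a\rangle$ and $gA_{ab}$, said to have *rank* $0$, $1$ and $2$. For each $g\in A$ and each edge $ab$, it has a 2-cell with vertices
$$g,\quad g\langle a\rangle,\quad gA_{ab},\quad g\langle b\rangle .$$
It is simply connected [CD]. Make the cells congruent Euclidean *kites*, with angles $2\pi/3,\ \pi/2,\ \pi/3,\ \pi/2$ in this order.

The link of a rank 0 vertex is $\Gamma$, with edges of length $2\pi/3$. Links of rank 1 vertices are bipartite simplicial graphs. Links of rank 2 vertices have girth at least six by (Q2). Hence $X$ is CAT(0).

Let $X'$ be the graph of edges joining ranks 1 and 2. The kites at $g$ form a cone $K_g$ over a subgraph $\partial K_g\subset X'$, which is a subdivided copy of $\Gamma$.

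The fixed set of a reflection $r$ is a convex subtree $T_r\subset X'$, called a *standard tree*. Each rank 1 vertex and each edge of $X'$ is fixed by exactly one reflection. So the standard trees cover $X'$, and two of them meet in at most one point, which has rank 2.

For $v=gA_{ab}$, let $F_v$ be the graph on the reflections fixing $v$ whose edges are
$$e_v(h)=\{hah^{-1},\,hbh^{-1}\},\qquad h\in v .$$

**Lemma 1.** *$F_v$ is the graph of the tiling of $\mathbb H^2$ by regular ideal $m_{ab}$-gons. For a suitable orientation, $e_v(ha^k)$ is obtained by turning $e_v(h)$ through $k$ steps about $hah^{-1}$, and likewise for $b$. Distinct reflections fixing $v$ do not commute.*

*Proof.* We may take $g=1$. A reflection fixing $v$ fixes an edge at $v$, so it is conjugate in $A_{ab}$ to $a$ or $b$.

Put $\tau(z)=z+2\cos(\pi/m_{ab})$ and $\iota(z)=-1/z$. The Hecke group $\langle\iota\rangle*\langle\tau\iota\rangle$ acts simply transitively on the oriented edges of the tiling, and $\tau$ turns the edge $(\infty,0)$ one step about $\infty$. The classical action of $A_{ab}$, given by $a\mapsto\tau$ and $b\mapsto\iota\tau\iota$, is transitive on edges. Its kernel is the centre, as one sees from the free product decomposition of the central quotient [Cr, §2].

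Each reflection therefore acts as the positive one-step turn about a vertex, and every vertex occurs. Two reflections with the same vertex differ by a central element of height zero, so they are equal. Turns about distinct vertices do not commute. ∎

**Lemma 2.** *Vertices of type D correspond bijectively to rank 2 vertices $v$ of $X$. The neighbours of $v$ in $I$ are the reflections fixing $v$. No two vertices of type T are adjacent. A vertex of type E fixes no point of $X$.*

*Proof.* Point stabilisers have finite image in the Coxeter group, whereas $abc$ has infinite order there. This proves the last claim.

The centre of $\operatorname{Stab}(v)$ fixes no edge, by Lemma 1, so it fixes only $v$. Its neighbours in $I$ must then fix $v$, and so have type T.

If reflections $r,r'$ commute, both fix the projection to $T_r$ of any point of $T_{r'}$. Lemma 1 then gives $r=r'$. ∎

Let $\Theta\subset I$ be the subgraph spanned by types T and D. It is the incidence graph of standard trees and rank 2 vertices. Sending each rank 1 vertex to its tree gives a map $q\colon X'\to\Theta$. It replaces each standard tree by a star on the same rank 2 vertices, so it is a homotopy equivalence.

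The *chamber* $\Theta_g=q(\partial K_g)$ is a subdivided copy of $\Gamma$. It contains the rank 2 vertex $v$ exactly when $g\in v$. The cosets $gA_{ab}$ intersect in $\{g\}$, so $\Theta_g$ determines $g$.

**Lemma 3.** *If $a^{k_1}b^{k_2}a^{k_3}b^{k_4}a^{k_5}b^{k_6}=1$ with all $k_i\neq0$, then the cyclic sequence $(k_i)$ changes sign at most twice.*

*Proof.* By (Q2), $m_{ab}=3$. Substitute $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ in $a^{k_1}b^{k_2}a^{k_3}=b^{-k_6}a^{-k_5}b^{-k_4}$. This gives
$$k_1k_2=k_4k_5,\qquad k_2k_3=k_5k_6,$$
$$-k_5=k_1+k_3-k_1k_2k_3,\qquad -k_2=k_4+k_6-k_4k_5k_6 .$$
If $k_1,k_2,k_3$ alternate in sign, then so do $k_4,k_5,k_6$. The last two equations then give $|k_5|>|k_2|>|k_5|$, which is impossible. By symmetry, no two sign changes are consecutive. Their number is therefore at most three, and it is even. ∎

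## 3. Irreducible cycles lie in chambers

A *cycle* is a 1-cycle with coefficients in $\mathbb Z/2$, viewed as a finite set of edges. Its length $|\gamma|$ is its number of edges. In $\Theta$ we halve this number, so that lengths in a chamber agree with lengths in $\Gamma$.

A nonzero cycle is *irreducible* if it is not a sum of strictly shorter cycles. Irreducible cycles are circuits without chords, and they span all cycles.

**Proposition 4.** *A cycle of $\Theta$ is irreducible if and only if it is an irreducible cycle of some chamber.*

*Proof.* **Step 1: components.** The contractible complex $X$ is obtained from $X'$ by coning off the graphs $\partial K_g$. Hence, with $\mathbb Z/2$ coefficients,
$$H_1(\Theta)\cong H_1(X')=\bigoplus_{g\in A}H_1(\partial K_g).$$
So every cycle of $\Theta$ is uniquely a finite sum $\gamma=\sum_g\gamma_g$, with $\gamma_g$ a cycle of $\Theta_g$.

Let $\lambda_g\colon X\setminus\{g\}\to\operatorname{lk}(g)=\Gamma$ send $x$ to the initial direction of $[g,x]$. This continuous map is the natural identification on $\partial K_g$. For $h\ne g$ it is null-homotopic on $\partial K_h$, because it extends over $K_h$. Therefore $\lambda_g$ induces the projection $\gamma\mapsto\gamma_g$.

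**Step 2: the inequality.** We claim that
$$|\gamma_g|\le|\gamma|\qquad\text{for all }\gamma\text{ and }g. \tag{1}$$
Every cycle is an edge-disjoint union of circuits, so we may assume that $\gamma$ is a circuit $T_1,v_1,\dots,T_n,v_n$. It is represented in $X'$ by the loop $\hat\gamma$ made of the geodesics $[v_{i-1},v_i]\subset T_i$. Let $p_i$ be the point of $[v_{i-1},v_i]$ nearest to $g$.

Each point $x\in[p_i,v_i]\cup[v_i,p_{i+1}]$ is the point of $[x,v_i]$ nearest to $g$, so $\angle_g(x,v_i)<\pi/2$. Thus $\lambda_g$ maps this path into an open ball of radius $\pi/2$, which is a convex subtree of the link. The image path is therefore homotopic, relative to its ends, to a geodesic arc $\ell_i$ of length $\angle_g(p_i,p_{i+1})$.

If $v_i$ equals $p_i$ or $p_{i+1}$, this length is less than $\pi/2$. Otherwise consider the quadrilateral $g,p_i,v_i,p_{i+1}$. Its angles at $p_i$ and $p_{i+1}$ are at least $\pi/2$. Its angle at $v_i$ is at least $\pi/3$, since distinct trees share no edge. By (Q5),
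$$\operatorname{length}(\ell_i)\le 2\pi-\frac\pi2-\frac\pi2-\frac\pi3=\frac{2\pi}3 .$$
This is the length of one edge of the link. The loop $\ell_1\cdots\ell_n$ represents $\gamma_g$, so it covers every edge of $\gamma_g$. This proves (1).

Now suppose a cycle of $\Theta_g$ is a sum of shorter cycles of $\Theta$. Projecting and using (1) shows that it is a sum of shorter cycles of $\Theta_g$. This proves the "if" direction.

**Step 3: the equality case.** Let $\gamma$ be irreducible in $\Theta$, of length $n$. By (1), some component $\gamma_g$ is irreducible of length $n$. It is thus a chordless circuit of $\Gamma$.

In Step 2, each $\ell_i$ must then have length $2\pi/3$, and $\ell_1\cdots\ell_n$ runs exactly once around $\gamma_g$. By (Q5), all $n$ quadrilaterals are flat, with angles $2\pi/3,\pi/2,\pi/3,\pi/2$. The $i$-th one consists of geodesics leaving $g$ in the directions of $\ell_i$. So their union $\Omega$ is an embedded disc with boundary $\hat\gamma$. It is flat except possibly at $g$, and its boundary is straight except for angles $\pi/3$ at the $v_i$.

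By invariance of domain, $\Omega$ contains every open kite that it meets. So it is a union of kites. Group these into *faces* according to their rank 0 vertex, the *centre* of the face. The face centred at $g$ is an $n$-gon. By flatness, every other face consists of three kites, so it is an equilateral triangle and corresponds to a triangle of $\Gamma$. A rank 1 vertex lies in four kites of $\Omega$, or two if it is on the boundary, so the faces meet along full sides.

It remains to show that there is only one face, for then $\gamma\subset\Theta_g$.

**Step 4: $n\ge4$.** Let $b,a,b'$ be consecutive vertices of $\gamma_g$. A second face on the side through $g\langle a\rangle$ would correspond to a triangle of $\Gamma$ containing the edges $ab$ and $ab'$. Then $bb'$ would be a chord of $\gamma_g$. So there is only one face.

**Step 5: $n=3$.** Now $\Omega$ is a Euclidean equilateral triangle, subdivided in the usual way into $N^2$ faces. Suppose $N\ge2$.

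Adjacent faces have centres $h$ and $ha^k$ with $k\ne0$, so they have different heights. Call a corner of a face *extremal* if both of its sides are interior to $\Omega$, and the two faces across them are both higher or both lower than the given face. There are $N^2-3N+3$ faces with three interior sides. Each has an extremal corner, by the pigeonhole principle.

Going around an interior rank 2 vertex gives a relation as in Lemma 3. Its sign changes are the extremal corners at that vertex, so there are at most two.

At a rank 2 vertex inside a side of $\Omega$, the three faces have centres $h$, $ha^j$ and $ha^jb^k$. The vertices $h\langle b\rangle$ and $ha^jb^k\langle a\rangle$ lie in the same standard tree, so
$$a^jb^k\,a\,b^{-k}a^{-j}\,b^{-1}=1 .$$
Only the middle corner could be extremal, and then $jk<0$. The relation would have four sign changes, contradicting Lemma 3.

So extremal corners occur only at the $(N-1)(N-2)/2$ interior vertices of the subdivision. This gives $N^2-3N+3\le(N-1)(N-2)$, which is false. Hence $N=1$. ∎

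## 4. Automorphisms preserve types

A *piece* is a conjugate $P$ of $A_{abc}$, where $a,b,c$ span a copy of $\Delta_{333}$. Its intersection graph $I_P$ is a full subgraph of $I$.

By (Q3) and (Q4), $I_P$ is the curve graph of the five-punctured sphere. Indeed, powers of Dehn twists have centralisers that are not virtually abelian. By the Nielsen–Thurston classification, every infinite-order mapping class with such a centraliser shares a nontrivial power with a Dehn twist. Nontrivial powers of twists commute exactly when their curves are disjoint.

The neighbours of a curve are the curves of a four-holed sphere, so they form the vertex set of a Farey graph. We need two standard facts.

- Any two of these neighbours fill the four-holed sphere. Hence $I_P$ has no circuit with four edges.
- Two Farey-adjacent neighbours lie with the given curve on a *pentagon*, meaning a circuit with five edges. By change of coordinates, it is the pentagon of curves enclosing consecutive pairs of five punctures on a circle.

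**Lemma 5.**

(a) *A vertex of type E lies in a unique piece $P$, and all its neighbours belong to $I_P$.*

(b) *If two distinct reflections lie in a piece, so does each of their common neighbours.*

(c) *The vertices of any pentagon of $I$ lie in one piece.*

*Proof.* Let $x$ have type D or E. By (Q3), its centraliser lies in a subgroup $Q_x$ that is, respectively, a rank 2 vertex stabiliser or a piece. Note that every proper parabolic subgroup of a piece fixes a point of $X$.

(a) Let $x$ have type E and lie in a piece $P$. Then $P\cap Q_x$ fixes no point, so $P=Q_x$ by (Q1). In particular $x\in I_P$. The neighbours of $x$ lie in $P$ and have type E or T. Those of type E belong to $I_P$ by what we just showed, and those of type T by (Q1).

(b) Let $x$ be a common neighbour of $r,r'\in P$. The parabolic subgroup $P\cap Q_x$ contains $r$ and $r'$. So it is either $Q_x$ or the stabiliser of a rank 2 vertex $v$. In the second case $T_r\cap T_{r'}=\{v\}$, so $x$ fixes $v$. In both cases $x\le P$.

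(c) By Lemma 2, every edge of $I$ has either exactly one end of type T or two ends of type E. A pentagon has odd length, so it contains an edge of the second kind. By (a), this edge and the two vertices next to it lie in one piece. If one of those two vertices has type E, the fifth vertex lies in the piece by (a). Otherwise both have type T, and (b) applies. ∎

**Proposition 6.** *If $\Gamma\ne\Delta_{333}$, every automorphism of $I$ preserves types.*

*Proof.* **Type E.** Suppose an automorphism sends a vertex of type E to a vertex $t$ of type T. By Lemma 5(a), the neighbours of $t$ then form a Farey graph in which, for each edge $yy'$, the path $y,t,y'$ lies on a pentagon. The vertices $y,y'$ cannot both have type D, since the remaining two vertices of the pentagon would be adjacent and of type T.

By Lemma 5, each Farey edge therefore lies in a unique piece. Each Farey triangle has at least two vertices of type E, so its three edges lie in the same piece. Any two Farey triangles are joined by a chain of triangles sharing edges. Hence $t$ and all its neighbours lie in one piece.

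We may take this piece to be $A_{abc}$. Since $\Gamma\ne\Delta_{333}$, one of its generators, say $a$, has a neighbour $d\notin\{a,b,c\}$. All reflections in the piece are conjugate within it, so we may take $t=\langle a\rangle$. Then the centre of $A_{ad}$ lies in $A_{abc}\cap A_{ad}=\langle a\rangle$, a contradiction.

Next, every vertex of type E has a neighbour of type E. Indeed, the braid relations give $(abc)^2(bac)^2=(abac)^3$, and $abac=babc$ is symmetric in $a$ and $b$. So $(abc)^2$ and $(bac)^2$ commute. They generate distinct subgroups, as their images in the Coxeter group are independent translations. An automorphism sending type E to type D would send such a neighbour to type T, which we have excluded.

Thus type E is preserved, and so is $\Theta$.

**Types T and D.** For $x\in\Theta$, let $L(x)$ be the graph on the neighbours of $x$ in $\Theta$ in which $y,y'$ are joined when the path $y,x,y'$ lies on an irreducible cycle of $\Theta$.

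Let $v$ have type D. Every edge of $\Gamma$ lies on an irreducible cycle, so Proposition 4 gives $L(v)=F_v$. This graph stays connected when any vertex is deleted.

Let $r$ have type T. By Proposition 4, adjacent vertices of $L(r)$ are two edges apart in $T_r$. Take a rank 2 vertex $v\in T_r$. The tree has infinitely many edges at $v$, since we can translate one by the centre of $\operatorname{Stab}(v)$. Each leads on to another rank 2 vertex, because $\Gamma$ has no leaves. So $L(r)\setminus\{v\}$ is disconnected.

The graphs $L(x)$ therefore distinguish types T and D. ∎

## 5. Automorphisms preserve chambers

**Proposition 7.** *Every type-preserving automorphism of $\Theta$ permutes the chambers.*

*Proof.* The image of a chamber is a subdivided copy of $\Gamma$. It has a standard tree $T_s$ for each vertex $s$ of $\Gamma$, and a rank 2 vertex $v_e$ for each edge $e$.

By both directions of Proposition 4, the image of each irreducible cycle $\gamma$ of $\Gamma$ lies in a chamber. Choose one, $\Theta_{g(\gamma)}$. For a vertex $s$ of $\gamma$, let $x_s(\gamma)$ be the rank 1 vertex of $K_{g(\gamma)}$ in $T_s$. It is adjacent to $v_e$ and $v_{e'}$, where $e,e'$ are the edges of $\gamma$ at $s$.

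We use the following observation twice: a set of edges that meets every irreducible cycle in an even number of edges meets every cycle in an even number of edges.

*Claim. If irreducible cycles $\gamma,\gamma'$ share an edge $e=st$, then $g(\gamma)=g(\gamma')$.*

For $u\in\{s,t\}$, let $B_u$ be the component of $T_u\setminus\{v_e\}$ containing $x_u(\gamma)$. Let $M$ be the set of edges $e'\ne e$ that have an end $u\in\{s,t\}$ with $v_{e'}\in B_u$. Consider any irreducible cycle $\delta$.

- Suppose $e\notin\delta$. If $\delta$ passes through $u\in\{s,t\}$, its two edges there give vertices of $T_u\setminus\{v_e\}$ joined through $x_u(\delta)$. So both edges lie in $M$ or neither does.
- Suppose $e\in\delta$ and $g(\delta)=g(\gamma)$. Then both edges of $\delta$ next to $e$ lie in $M$.
- Suppose $e\in\delta$ and $g(\delta)\ne g(\gamma)$. Then neither of these edges lies in $M$. Otherwise $x_u(\delta)=x_u(\gamma)$ for some $u\in\{s,t\}$, so $g(\delta)=g(\gamma)a^k$ for some $a\in S$ and $k\ne0$. By Lemma 1 the two chambers would give different edges of $F_{v_e}$. But both give the edge joining $T_s$ to $T_t$.

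So $M$ meets every cycle evenly. Suppose $g(\gamma')\ne g(\gamma)$. Let $sw$ and $sw'$ be the edges of $\gamma$ and $\gamma'$ at $s$ other than $e$. Then $sw\in M$ and $sw'\notin M$. Since $\Gamma$ is twistless, some path joins $w$ to $w'$ avoiding $s$ and $t$. Closing it up through $s$ gives a cycle that meets $M$ exactly once. This contradiction proves the claim.

We can now colour each edge of $\Gamma$ by $g(\gamma)$, where $\gamma$ is any irreducible cycle through it. The edges of a given colour at a given vertex meet each irreducible cycle evenly, and hence every cycle evenly. Any two edges at a vertex lie on a common circuit, since $\Gamma$ has no cut vertex. So they have the same colour.

By connectedness there is only one colour $g$. The image of our chamber then lies in $\Theta_g$, and equals it by counting edges. The same applies to the inverse automorphism. ∎

## 6. The Cayley complex

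Call an automorphism of $A$ *standard* if it has the form $s\mapsto\sigma(s)^\varepsilon$ for all $s\in S$, where $\sigma$ is a label-preserving automorphism of $\Gamma$ and $\varepsilon=\pm1$.

**Lemma 8.** *Let $f\in\operatorname{Aut}(C)$. For each $g\in A$ there is a standard automorphism $\alpha_g$ such that*
$$f(gh)=f(g)\,\alpha_g(h)\qquad\text{whenever }h\in A_K\text{ and }K\text{ is a clique of }\Gamma. \tag{2}$$
*For $a\in S$, the automorphisms $\alpha_g$ and $\alpha_{ga}$ agree on the star of $a$.*

*Proof.* Consider a path $ga^{\pm1},\,g,\,gb^{\pm1}$ with $a\ne b$. If $a,b$ are not adjacent, it lies on no 2-cell. If they are adjacent, it lies on one 2-cell when the signs agree, and on $m_{ab}-1\ge2$ cells when they differ. All these cells lie in $gA_{ab}$.

Conversely, the $ab$-cell starting at $g$ shares such a path with those starting at $ga$ and at $gb$. So two cells lie in the same coset $gA_{ab}$ exactly when they are joined by a chain of cells sharing two consecutive edges. Hence $f$ permutes these cosets. It therefore also permutes the lines $g\langle a\rangle=gA_{ab}\cap gA_{ac}$.

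Thus $f(ga^k)=f(g)\alpha_g(a)^k$ for some $\alpha_g(a)\in S^{\pm1}$. The cell counts above and the connectedness of $\Gamma$ show that $\alpha_g$ defines a standard automorphism.

The elements $g$ and $ga$ lie in the same line $g\langle a\rangle$ and in the same cosets $gA_{ab}$. So $\alpha_g$ and $\alpha_{ga}$ agree on the star of $a$. Formula (2) follows by induction on the word length of $h$ in $A_K$. ∎

**Proof of the Theorem when $\Gamma\neq\Delta_{333}$.**

*The homomorphism.* By Lemmas 2 and 5, every vertex and every edge of $I$ is conjugate into some $A_K$ with $K$ a clique. For $f\in\operatorname{Aut}(C)$ and a vertex $x\le A_K$, put
$$f_*(gxg^{-1})=f(g)\,\alpha_g(x)\,f(g)^{-1}. \tag{3}$$
By (2), this vertex is at finite Hausdorff distance from the set $f(gxg^{-1})$. It is the only such vertex, because infinite cyclic subgroups at finite Hausdorff distance intersect nontrivially. So $f_*$ is well defined and $(ff')_*=f_*f'_*$.

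Formula (3) shows that $f_*$ preserves edges and that $f_*(\Theta_g)=\Theta_{f(g)}$. Hence $f\mapsto f_*$ is an injective homomorphism $\operatorname{Aut}(C)\to\operatorname{Aut}(I)$. It takes left translations to conjugations.

It is also a homeomorphism onto its image. The vertex (3) depends only on the restriction of $f$ to the unit ball about $g$. Conversely, $f(g)$ depends only on the restriction of $f_*$ to the finite graph $\Theta_g$.

*Surjectivity.* Let $\varphi\in\operatorname{Aut}(I)$. By Propositions 6 and 7, there is a bijection $f$ of $A$ with $\varphi(\Theta_g)=\Theta_{f(g)}$. It maps each rank 2 coset $v$ onto the coset $\varphi(v)$, and therefore maps lines onto lines.

Fix $v=gA_{ab}$. Then $\varphi$ induces an isomorphism $F_v\to F_{\varphi(v)}$ sending $e_v(h)$ to $e_{\varphi(v)}(f(h))$. The tiles are the shortest circuits of these graphs, since a circuit enclosing $j$ tiles with $m$ sides has $j(m-2)+2$ edges. So $v$ and $\varphi(v)$ have the same label, and the isomorphism either preserves or reverses orientation. Put $\varepsilon=1$ or $-1$ accordingly.

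Write $f(g\langle a\rangle)=f(g)\langle a'\rangle$ and $f(g\langle b\rangle)=f(g)\langle b'\rangle$. Lemma 1 gives
$$f(ga)=f(g)\,a'^{\,\varepsilon},\qquad f(gb)=f(g)\,b'^{\,\varepsilon}.$$
The ordered pair $(a',b')$ is determined by the image of $v$ together with the image of either line. So it is unchanged when $g$ is replaced by $ga$ or $gb$. It follows that $f$ sends edges to edges and boundaries of 2-cells to boundaries of 2-cells. The same holds for $f^{-1}$, so $f\in\operatorname{Aut}(C)$.

The automorphism $f_*^{-1}\varphi$ preserves every chamber, so it fixes every vertex of type D. It then fixes every vertex of type T, since a standard tree is determined by two of its rank 2 vertices. Finally, $\langle(abc)^2\rangle$ is adjacent to the reflections $b$ and $(abc)b(abc)^{-1}$, which are distinct by (Q3). No other vertex of type E is adjacent to both, by Lemma 5 and the absence of four-edge circuits in $I_P$. So vertices of type E are fixed too, and $\varphi=f_*$.

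Since $C$ is connected and locally finite, $\operatorname{Aut}(C)$ is locally compact. This proves part 1.

*Discreteness.* Suppose $\Gamma$ is star rigid. By Lemma 8, $\alpha_g$ does not depend on $g$, so $f(h)=f(1)\alpha_1(h)$ for all $h$. Thus $\operatorname{Aut}(C)$ is the semidirect product of $A$ with the finite group of standard automorphisms, and it is discrete.

Suppose instead that a label-preserving automorphism $\sigma\ne1$ fixes the star of $a$ pointwise. Consider the splitting
$$A=A_{\operatorname{st}(a)}*_{A_{\operatorname{lk}(a)}}A_{S\setminus\{a\}},$$
in which both factors properly contain the amalgamated subgroup. Put $f(g)=\sigma(g)$ if a reduced form of $g$ begins with an element of $A_{S\setminus\{a\}}\setminus A_{\operatorname{lk}(a)}$, and $f(g)=g$ otherwise.

On each left coset of a factor, this bijection agrees with $\sigma$ or with the identity. Every cell of $C$ lies in such a coset, so $f$ is a nontrivial automorphism of $C$. It fixes arbitrarily large balls pointwise, centred at long reduced words beginning in $A_{\operatorname{st}(a)}$. Its conjugates by translations therefore accumulate at the identity. This proves part 2. ∎

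**Proof of the Theorem when $\Gamma=\Delta_{333}$.** Here $\Gamma$ is star rigid and $I$ is the curve graph of the five-punctured sphere. By Korkmaz's theorem [Ko], $\operatorname{Aut}(I)$ is the extended mapping class group. It contains $A$ with finite index by (Q4). It is a countable Polish group, so it is discrete. ∎

In this last case $\operatorname{Aut}(I)$ has an element of order five. Lemma 8 gives $\operatorname{Aut}(C)=A\rtimes(\mathrm{Sym}_3\times\mathbb Z/2)$, which has none. So the exception in part 1 is necessary.

We end with one consequence of removing the hierarchy. Finiteness of $\operatorname{Out}(A)$ for all twistless $\Gamma$ is part of a conjecture recorded in [Jo, §2.6]. The case of $\Delta_{333}$ is in [CC].

**Corollary.** *If $\Gamma\ne\Delta_{333}$ is twistless, every automorphism of $A$ is a standard automorphism followed by an inner one. In particular $\operatorname{Out}(A)$ is finite.*

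*Proof.* An automorphism $\psi$ of $A$ acts on $I$ as some $f_*$. Applying it to $\Theta_g=g\Theta_1g^{-1}$ gives $f(g)=\psi(g)f(1)$. Hence $\psi(s)=f(1)\alpha_1(s)f(1)^{-1}$ for all $s\in S$. ∎
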